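\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\om{\omega}
\newcommand\vp{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\la{\lambda}
\newcommand\mc{\mathcal}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\ev[2]{\langle#1,#2\rangle}
\newcommand\WG{(\mathrm{WG}_\om)}
\newcommand\W[1]{(\mathrm W_{#1})}
\newcommand\CB{C^{1,+}_{\mathrm B}}
\newcommand\Cloc{C^{1,+}_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}

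\begin{document}
\title[A short proof of Whitney-type extension theorems]{On a short proof of Whitney-type extension theorems on super-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the $C^{1,\om}$ extension theorem of M.~Johanis, V.~Kry\v{s}tof, and L.~Zaj\'{\i}\v{c}ek, which goes back to D.~Azagra and C.~Mudarra.
Among the functions with a prescribed bound on the first-order Taylor remainder, every non-empty family that has a minorant has a greatest one.
We check this directly, and the extension is then given by an analogue of McShane's formula.
Semiconvex functions, their regularity theory, and the derivative of the norm are not used.
The same argument yields the extension theorems for $C^{1,+}$, $\CB$, and $\Cloc$-smooth functions on all super-reflexive spaces.
\end{abstract}
\maketitle

\section{Introduction}

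This note is a companion to the articles \cite{AM} and \cite{JKZ}, which carry the extension theorem of Whitney \cite{Wh} and Glaeser \cite{Gl} for first-order jets over to super-reflexive Banach spaces.
Its contribution is a simpler proof.
We keep the terminology of \cite{JKZ}.

\begin{definition}
Let $X$ be a real normed linear space, $U\subset X$ open, $E\subset X$, and $f\colon E\to\R$.

(i) $\mc M$ is the set of non-decreasing $\om\colon[0,+\infty)\to[0,+\infty)$ with $\om(0)=\om(0+)=0$.

(ii) A Fr\'echet differentiable $F\colon X\to\R$ belongs to $C^{1,\om}(X)$, where $\om\in\mc M$, if there is $C\ge0$ with $\norm{DF(x)-DF(y)}\le C\om(\norm{x-y})$ for all $x,y\in X$.
A Fr\'echet differentiable function on $U$ belongs to $C^{1,+}(U)$, $\CB(U)$, or $\Cloc(U)$ if its derivative is uniformly continuous on $U$, on bounded subsets of $U$, or near each point of $U$, respectively.

(iii) $f$ satisfies $\WG$ with $G\colon E\to X^*$ and $M>0$ if for all $x,y\in E$
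\[
\norm{G(y)-G(x)}\le M\om(\norm{y-x}),\qquad
\abs{f(y)-f(x)-\ev{G(x)}{y-x}}\le M\om(\norm{y-x})\norm{y-x}.
\]

(iv) $f$ satisfies $\W G$ if $G\colon E\to X^*$ is uniformly continuous and for every $\ve>0$ there is $\delta>0$ such that $\abs{f(y)-f(x)-\ev{G(x)}{y-x}}\le\ve\norm{y-x}$ for all $x,y\in E$ with $\norm{y-x}<\delta$.
\end{definition}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2]{JKZ}}]\label{t:main}
Suppose that a Banach space $X$ admits an equivalent norm whose modulus of smoothness is of power type $2$, and that $\om\in\mc M$ is concave.
A function $f\colon E\to\R$, $E\subset X$, has an extension $F\in C^{1,\om}(X)$ exactly when it satisfies $\WG$ with some $G$ and $M$.
For every such $G$ one can arrange that $DF=G$ on $E$.
\end{theorem}

McShane \cite{Mc} extends a Lipschitz function by the infimum of the cones $f(z)+L\norm{\cdot-z}$, $z\in E$.
We replace the cones by smooth functions and take their infimum \emph{within the ordered set} of all functions obeying a fixed Taylor estimate.
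The point is that this infimum exists (Lemma~\ref{l:minorant}).

\begin{remark}\label{r:earlier}
(a) For Hilbert spaces and $\om(t)=t$ the theorem is due to Wells \cite{We}; short proofs, specific to that case, are in \cite{ALM} and \cite{DHLL}.
General moduli and spaces were first treated in \cite{AM}, with better constants than ours.

(b) The proofs in \cite{AM} and \cite{JKZ} pass through semiconvex (paraconvex) functions.
A semiconvex envelope is formed and shown to be continuous and also semiconcave; in \cite{JKZ} this is part of the quoted insertion theorem of Kry\v{s}tof \cite{Kr}.
A regularity theorem such as \cite[Proposition~2.6]{AM} then has to construct the derivative from these properties.
A further separate result, \cite[Lemma~5.3]{DZ} or \cite[Lemma~3.6]{AM}, supplies the smoothness of $\nu(x)=\int_0^{\norm x}\om$.

(c) We borrow two ideas.
The barriers $H_z^\pm$ of Proposition~\ref{p:ext} and the inequality between them come from \cite{AM} (see also \cite{DZ} and \cite[Lemma~38]{JKZ}).
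Comparing an envelope with averages of translates of its competitors is the device of \cite{Kr} and \cite{AM}.
A supremum of smooth minorants also occurs in the introduction of \cite{AM}, as an alternative formula for an extension.

(d) The simplification comes from working with the Taylor estimate itself throughout.
The derivatives of almost optimal competitors provide the derivative of the envelope together with the lower Taylor estimate, and one variation gives the upper estimate.
So the semiconvex envelope, the continuity argument, and the regularity theorem all drop out.
The Taylor estimate for $\nu$ is read off from a single identity (Lemma~\ref{l:nu}).
Apart from calculus, the proof of Theorem~\ref{t:main} uses only the Hahn--Banach and Banach--Alaoglu theorems.
\end{remark}

The second theorem announced in \cite{JKZ}, proved for Hilbert spaces in \cite{AM}, is obtained in the same way.
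We state it in its extended form.

\begin{theorem}[{\cite[Theorems 4 and 61]{JKZ}}]\label{t:B}
Let $E$ be a subset of a super-reflexive Banach space $X$.
A function $f\colon E\to\R$ has an extension $F\in\CB(X)$ exactly when, for every bounded $B\subset E$, the restriction $f|_B$ is bounded and satisfies $\W{G_B}$ for some bounded $G_B\colon B\to X^*$.
In that case the $G_B$ can be taken to be restrictions of one mapping $G\colon E\to X^*$, and for every such $G$ one can arrange that $DF=G$ on $E$.
\end{theorem}

Section~\ref{s:prelim} collects elementary facts, and Section~\ref{s:basic} contains the whole construction.
Theorem~\ref{t:main} and its H\"older variant are read off in Section~\ref{s:om}.
Sections~\ref{s:plus} and~\ref{s:B}, which are not needed for Theorem~\ref{t:main}, treat the classes $C^{1,+}$, $\CB$, and $\Cloc$.
The further consequences drawn in \cite{JKZ}, such as extension from quasiconvex sets, are not revisited.

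\section{Preliminaries}\label{s:prelim}

Throughout, $X\neq\{0\}$ is a real normed linear space and $U(x,r)$ is an open ball in $X$.

\subsection{Moduli of continuity and of smoothness}

If $\om\in\mc M$ is concave, then $\om(t)/t$ is non-increasing.
Hence $\om$ is sub-additive, $\om(At)\le A\om(t)$ for $A\ge1$, and
\begin{equation}\label{e:phi}
\vp(t):=\int_0^t\om(s)\,ds\quad\text{satisfies}\quad\tfrac12t\om(t)\le\vp(t)\le t\om(t).
\end{equation}
The inequality $\om(At)\le A\om(t)$ shows that passing to an equivalent norm changes neither $C^{1,\om}(X)$ nor the validity of $\WG$ with a given $G$; only the constants change.

The modulus of smoothness of the norm is
$\rho(\tau)=\sup\{\frac12(\norm{x+\tau y}+\norm{x-\tau y})-1;\ \norm x=\norm y=1\}$.
We work with $\eta(\tau)=\rho(\tau)/\tau$, $\tau>0$.
The triangle inequality gives $0\le\eta\le1$, and $\eta$ is non-decreasing because $\rho$ is convex and $\rho(0)=0$.
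By homogeneity,
\begin{equation}\label{e:eta}
\norm{x+h}+\norm{x-h}-2\norm x\le2\norm h\,\eta\bigl(\norm h/\norm x\bigr)\quad\text{for $x,h\ne0$.}
\end{equation}
Power type $1+\alpha$ means that $\eta(\tau)\le K\tau^\alpha$ for some $K$, which we take to be at least $1$.
Uniform smoothness means that $\eta(0+)=0$.

\subsection{Functions with a prescribed Taylor estimate}

For $\sigma\in\mc M$ let $\mc T_\sigma$ be the set of all $u\colon X\to\R$ such that for each $x\in X$ there is $p\in X^*$ with
\[
\abs{u(x+h)-u(x)-\ev ph}\le\norm h\sigma(\norm h)\quad\text{for all $h\in X$.}
\]
Of course, $p$ is then the Fr\'echet derivative $Du(x)$.
The set $\mc T_\sigma$ is convex.
It is preserved by translations of the variable, by the change of sign, and by adding continuous affine functions.

\begin{fact}\label{f:converse}
If $u\in\mc T_\sigma$, then $\norm{Du(x)-Du(y)}\le4\sigma(\norm{x-y})$ for all $x,y\in X$.
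\end{fact}
\begin{proof}
Let $t=\norm{x-y}>0$.
On the ball $U(\frac{x+y}2,\frac t2)$ the first-order Taylor polynomials of $u$ at $x$ and at $y$ are both within $t\sigma(t)$ of $u$.
Their difference is an affine function bounded by $2t\sigma(t)$ on a ball of radius $t/2$, so its linear part has norm at most $4\sigma(t)$.
\end{proof}

\section{Two lemmata and the extension formula}\label{s:basic}

By a \emph{minorant} of a family $\mc H$ of functions we mean a function $u$ with $u\le H$ for every $H\in\mc H$.

\begin{lemma}\label{l:minorant}
Let $\sigma\in\mc M$.
If a non-empty family $\mc H\subset\mc T_\sigma$ has a minorant in $\mc T_\sigma$, then it has a greatest minorant in $\mc T_\sigma$.
\end{lemma}
\begin{proof}
Write $c(h)=\norm h\sigma(\norm h)$.
Let $\mc A$ be the set of minorants of $\mc H$ in $\mc T_\sigma$ and let $F$ be the pointwise supremum of $\mc A$.
Then $F$ is a finite minorant of $\mc H$, and we only need to see that $F\in\mc T_\sigma$.
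Fix $x\in X$.

\emph{The lower estimate.}
Choose $u_n\in\mc A$ with $u_n(x)\to F(x)$, and any $H\in\mc H$.
For all $h\in X$,
\[
u_n(x)+\ev{Du_n(x)}h-c(h)\le u_n(x+h)\le F(x+h)\le H(x+h).
\]
As $H\in\mc T_\sigma$ is bounded on $U(x,1)$, the sequence $(Du_n(x))$ is bounded in $X^*$.
It therefore has a weak$^*$ cluster point $p$, and
\begin{equation}\label{e:lower}
F(x+h)\ge F(x)+\ev ph-c(h)\quad\text{for all $h\in X$.}
\end{equation}

\emph{The upper estimate.}
Fix $h\in X$ and $\la>0$.
For $u,w\in\mc A$ the function
\[
v(y)=\frac{u(y-\la h)+\la w(y+h)-c(\la h)-\la c(h)}{1+\la},\quad y\in X,
\]
lies in $\mc T_\sigma$, being a convex combination of translates of $u$ and $w$ minus a constant.
It is also a minorant of $\mc H$.
Indeed, if $H\in\mc H$, then in the Taylor estimates for $H$ at $y$ the linear terms cancel:
\[
u(y-\la h)+\la w(y+h)\le H(y-\la h)+\la H(y+h)\le(1+\la)H(y)+c(\la h)+\la c(h).
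\]
Thus $v\in\mc A$, and so $v(x)\le F(x)$.
Taking the supremum over $u$ and $w$ we get
\[
F(x-\la h)+\la F(x+h)\le(1+\la)F(x)+c(\la h)+\la c(h).
\]
Now bound $F(x-\la h)$ from below by \eqref{e:lower} and divide by $\la$:
\[
F(x+h)-F(x)-\ev ph\le c(h)+2\norm h\sigma(\la\norm h).
\]
Letting $\la\to0+$ and recalling \eqref{e:lower}, we conclude that $F\in\mc T_\sigma$.
\end{proof}

The geometry of $X$ enters only through the next lemma.

\begin{lemma}\label{l:nu}
Let $\om,\sigma\in\mc M$, where $\om$ is concave, and suppose that
\begin{equation}\label{e:sigma}
\om(t)+2\om(r)\eta(t/r)\le\sigma(t)\quad\text{for all $r,t>0$.}
\end{equation}
Then the function $\nu(x)=\vp(\norm x)$ belongs to $\mc T_\sigma$.
\end{lemma}
\begin{proof}
At $x=0$ we can take $p=0$ by \eqref{e:phi}.
Let $r=\norm x>0$ and choose $j\in X^*$ with $\norm j=1$ and $\ev jx=r$.
For $h\ne0$ put $t=\norm h$ and $s=\norm{x+h}$.
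Then
\[
\nu(x+h)-\nu(x)-\ev{\om(r)j}h=\int_r^s\bigl(\om(\tau)-\om(r)\bigr)\,d\tau+\om(r)\bigl(s-r-\ev jh\bigr).
\]
Since $\abs{s-r}\le t$ and $\om$ is sub-additive, the integral is at most $t\om(t)$ in absolute value.
Since $\norm{x\pm h}\ge r\pm\ev jh$, inequality \eqref{e:eta} gives
\[
0\le s-r-\ev jh\le\norm{x+h}+\norm{x-h}-2r\le2t\eta(t/r).
\]
By \eqref{e:sigma}, $p=\om(r)j$ has the required property.
\end{proof}

\begin{proposition}\label{p:ext}
Let $\om$ and $\sigma$ be as in Lemma~\ref{l:nu}, and let $f\colon E\to\R$ satisfy $\WG$ with $G$ and $M$.
Then there is $F\in C^{1,\sigma}(X)$ such that $F=f$ and $DF=G$ on $E$.
\end{proposition}
\begin{proof}
We may suppose that $E\ne\emptyset$.
For $z\in E$ put
\[
P_z(x)=f(z)+\ev{G(z)}{x-z},\qquad H_z^\pm(x)=P_z(x)\pm12M\nu(x-z).
\]
By Lemma~\ref{l:nu} all $H_z^\pm$ belong to $\mc T_{12M\sigma}$.
Given $z,w\in E$ and $x\in X$, let $r=\max\{\norm{x-z},\norm{x-w}\}$.
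Then $\norm{z-w}\le2r$, so $\WG$ and \eqref{e:phi} yield
\[
P_z(x)-P_w(x)=f(z)-P_w(z)+\ev{G(z)-G(w)}{x-z}\le3Mr\om(2r)\le6Mr\om(r)\le12M\vp(r).
\]
As $\vp(r)\le\nu(x-z)+\nu(x-w)$, this shows that $H_z^-\le H_w^+$.
Lemma~\ref{l:minorant} thus allows us to define
\[
F=\text{the greatest minorant of $\{H_w^+;\ w\in E\}$ in $\mc T_{12M\sigma}$.}
\]
By Fact~\ref{f:converse}, $F\in C^{1,\sigma}(X)$.
For $z\in E$ we have $H_z^-\le F\le H_z^+$, that is, $\abs{F(x)-P_z(x)}\le12M\vp(\norm{x-z})$ for all $x$.
Since $\vp(t)=o(t)$ as $t\to0+$, it follows that $F(z)=f(z)$ and $DF(z)=G(z)$.
\end{proof}

\section{\texorpdfstring{The class $C^{1,\om}$}{The class C1,omega}}\label{s:om}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $F\in C^{1,\om}(X)$, then by the mean value theorem $F|_E$ satisfies $\WG$ with $G=DF|_E$.

For the converse, renorm $X$ so that $\eta(\tau)\le K\tau$, $K\ge1$.
If $r\le t$, then $\om(r)\eta(t/r)\le\om(t)$.
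If $r\ge t$, then $\om(r)\eta(t/r)\le Kt\,\om(r)/r\le K\om(t)$.
So \eqref{e:sigma} holds with $\sigma=(1+2K)\om$, and Proposition~\ref{p:ext} applies.
\end{proof}

\begin{theorem}[{\cite[Theorem 47]{JKZ}}]
If $\om(t)=t^\alpha$, $0<\alpha\le1$, then Theorem~\ref{t:main} remains true with power type $1+\alpha$ in place of power type $2$.
\end{theorem}
\begin{proof}
After renorming, $\om(r)\eta(t/r)\le r^\alpha K(t/r)^\alpha=K\om(t)$, and the rest of the proof is the same.
\end{proof}

\section{\texorpdfstring{The class $C^{1,+}$}{The class C1,+}}\label{s:plus}

From now on $X$ is a super-reflexive Banach space.
We use only the classical fact that $X$ then has an equivalent uniformly smooth norm (see \cite[Chapter~IV]{DGZ}); no power-type estimate is needed.
The statements below do not depend on the choice of an equivalent norm, so we assume that $\eta(0+)=0$ and set $\eta(0)=0$.

\begin{fact}\label{f:ball}
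Let $V\subset X$ be open and convex, and let $F\in C^{1,+}(V)$.
Then $F$ satisfies $\W{DF}$.
If $V$ is bounded, then $F$ and $DF$ are bounded, and $C^{1,+}(V)$ is closed under products.
\end{fact}
\begin{proof}
The first assertion follows from the mean value theorem.
A uniformly continuous mapping on a bounded convex set is bounded, as one sees by cutting segments into a fixed number of short pieces.
So for bounded $V$ the derivative $DF$ is bounded, whence $F$ is Lipschitz and bounded.
The last assertion now follows from the Leibniz rule.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 54]{JKZ}}]\label{t:plus}
A function $f\colon E\to\R$, $E\subset X$, has a Lipschitz extension $F\in C^{1,+}(X)$ exactly when it is Lipschitz and satisfies $\W G$ for some bounded $G$.
For every such $G$ one can arrange that $DF=G$ on $E$.
In particular, such an extension exists if $f$ and $G$ are bounded and $\W G$ holds.
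\end{theorem}
\begin{proof}
Necessity follows from Fact~\ref{f:ball}.
For sufficiency, let $m(t)$ be the supremum of the numbers
\[
\norm{G(y)-G(x)}\quad\text{and}\quad\frac{\abs{f(y)-f(x)-\ev{G(x)}{y-x}}}{\norm{y-x}}
\]
over $x,y\in E$ with $0<\norm{y-x}\le t$, where $\sup\emptyset=0$.
Then $m\in\mc M$, and $m\le A$ for some constant $A$.
Let $\om$ be the infimum of all functions $t\mapsto a+bt$, $a,b\ge0$, that majorise $m$.
It is concave and non-decreasing, and $m\le\om\le A$.
Moreover $\om(t)\le m(\delta)+At/\delta$ for every $\delta>0$, so $\om\in\mc M$.
Clearly $f$ satisfies $\WG$ with $G$ and $M=1$.

Distinguishing the cases $r\le\sqrt t$ and $r>\sqrt t$, we see that \eqref{e:sigma} holds for the bounded modulus
\[
\sigma(t)=\om(t)+2\om(\sqrt t)+2A\eta(\sqrt t).
\]
Proposition~\ref{p:ext} gives an extension $F\in C^{1,\sigma}(X)\subset C^{1,+}(X)$ with $DF=G$ on $E$.
Because $\sigma$ is bounded, so is $DF$, and $F$ is Lipschitz.

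Finally, suppose that $f$ and $G$ are bounded and $\W G$ holds, and take the $\delta$ corresponding to $\ve=1$.
Then $f$ is Lipschitz with constant $\max\{1+\sup\norm G,\ 2\sup\abs f/\delta\}$.
\end{proof}

\section{\texorpdfstring{The classes $\CB$ and $\Cloc$}{The classes C1,+ B and C1,+ loc}}\label{s:B}

What remains is routine gluing.
If two subsets of $X$ have positive distance, then Theorem~\ref{t:plus} with $G=0$ provides $\chi\in C^{1,+}(X)$ equal to $1$ on the first set and to $0$ on the second.
For a sequence $(\chi_n)$ of such functions we put, as usual, $\psi_n=\chi_n\prod_{k<n}(1-\chi_k)$.
Since $\sum_{n\le N}\psi_n=1-\prod_{k\le N}(1-\chi_k)$,
\begin{equation}\label{e:pu}
\text{wherever $\chi_N=1$, we have $\psi_n=0$ for $n>N$ and $\textstyle\sum_{n\le N}\psi_n=1$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $F$ exists, then by Fact~\ref{f:ball} the condition holds with $G_B=DF|_B$.

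Conversely, let $B_n=E\cap U(0,n+2)$.
By Theorem~\ref{t:plus} there is $g_n\in C^{1,+}(X)$ with $g_n=f$ and $Dg_n=G_{B_n}$ on $B_n$.
Take $\chi_n=1$ on $U(0,n)$ and $\chi_n=0$ outside $U(0,n+1)$, and set $F=\sum_n\psi_ng_n$.
By \eqref{e:pu} the sum is finite on every ball, so $F\in\CB(X)$ by Fact~\ref{f:ball}.
Let $x\in E$.
For each $n$, either $x\in B_n$ or $\psi_n$ vanishes near $x$.
Hence $F(x)=f(x)\sum_n\psi_n(x)=f(x)$.
If all $G_B$ are restrictions of $G$, then likewise
\[
DF(x)=G(x)\sum_n\psi_n(x)+f(x)\sum_nD\psi_n(x)=G(x).\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 65]{JKZ}}]
Let $U\subset X$ be open and let $E\subset U$ be closed in $U$.
A function $f\colon E\to\R$ has an extension $F\in\Cloc(U)$ exactly when each point of $E$ lies in an open ball $V$ such that $f|_{E\cap V}$ is bounded and satisfies $\W G$ for some bounded $G\colon E\cap V\to X^*$.
\end{theorem}
\begin{proof}
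Necessity is again Fact~\ref{f:ball}.
For sufficiency, Theorem~\ref{t:plus} lets us cover $U$ by open balls $U_\gamma\subset U$ for which there are $F_\gamma\in C^{1,+}(X)$ with $F_\gamma=f$ on $E\cap U_\gamma$; around points of $U\setminus E$ we use balls that miss $E$.
As in Stone's proof of paracompactness \cite{St}, well-order the indices and put
\[
S_{\gamma,n}=\{x;\ U(x,6/n)\subset U_\gamma\}\setminus\bigcup_{\beta<\gamma}U_\beta,\qquad S_n=\bigcup_\gamma S_{\gamma,n},\qquad n\in\N.
\]
The sets $S_n$ cover $U$.
For fixed $n$ the sets $S_{\gamma,n}$ have mutual distances at least $6/n$, so their open $3/n$-neighbourhoods $V_{\gamma,n}\subset U_\gamma$ are pairwise disjoint.
Let $g_n=F_\gamma$ on each $V_{\gamma,n}$ and $g_n=0$ elsewhere.
Take $\chi_n=1$ where $\dist(\cdot,S_n)\le1/n$ and $\chi_n=0$ where $\dist(\cdot,S_n)\ge2/n$.

Given $n$, every point either lies in some $V_{\gamma,n}$ or has a neighbourhood on which $\psi_n=0$.
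Hence $\psi_ng_n\in\Cloc(X)$, and $\psi_ng_n=\psi_nf$ on $E$.
Near each point of $U$ some $\chi_N$ equals $1$.
By \eqref{e:pu}, the sum $F=\sum_n\psi_ng_n$ is therefore locally finite on $U$ and equals $f$ on $E$.
\end{proof}

\begin{thebibliography}{DHLL}
\bibitem[ALM]{ALM} D.~Azagra, E.~Le~Gruyer, and C.~Mudarra, \emph{Explicit formulas for $C^{1,1}$ and $C^{1,\om}_{\mathrm{conv}}$ extensions of $1$-jets in Hilbert and superreflexive spaces}, J. Funct. Anal. \textbf{274} (2018), 3003--3032.
\bibitem[AM]{AM} D.~Azagra and C.~Mudarra, \emph{$C^{1,\om}$ extension formulas for $1$-jets on Hilbert spaces}, Adv. Math. \textbf{389} (2021), 107928; arXiv:1912.13317.
\bibitem[DHLL]{DHLL} A.~Daniilidis, M.~Haddou, E.~Le~Gruyer, and O.~Ley, \emph{Explicit formulas for $C^{1,1}$ Glaeser--Whitney extensions of $1$-Taylor fields in Hilbert spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4487--4495.
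\bibitem[DGZ]{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, Harlow, 1993.
\bibitem[DZ]{DZ} J.~Duda and L.~Zaj\'{\i}\v{c}ek, \emph{Semiconvex functions: representations as suprema of smooth functions and extensions}, J. Convex Anal. \textbf{16} (2009), 239--260.
\bibitem[Gl]{Gl} G.~Glaeser, \emph{\'Etude de quelques alg\`ebres tayloriennes}, J. Analyse Math. \textbf{6} (1958), 1--124.
\bibitem[JKZ]{JKZ} M.~Johanis, V.~Kry\v{s}tof, and L.~Zaj\'{\i}\v{c}ek, \emph{On Whitney-type extension theorems on Banach spaces for $C^{1,\om}$, $C^{1,+}$, $\Cloc$, and $\CB$-smooth functions}, arXiv preprint, May 2023 (statement numbers refer to this version).
\bibitem[Kr]{Kr} V.~Kry\v{s}tof, \emph{Generalized versions of Ilmanen lemma: insertion of $C^{1,\om}$ or $C^{1,\om}_{\mathrm{loc}}$ functions}, Comment. Math. Univ. Carolin. \textbf{59} (2018), 223--231.
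\bibitem[Mc]{Mc} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.
\bibitem[St]{St} A.~H.~Stone, \emph{Paracompactness and product spaces}, Bull. Amer. Math. Soc. \textbf{54} (1948), 977--982.
\bibitem[We]{We} J.~C.~Wells, \emph{Differentiable functions on Banach spaces with Lipschitz derivatives}, J. Differential Geom. \textbf{8} (1973), 135--152.
\bibitem[Wh]{Wh} H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.
\end{thebibliography}
\end{document}
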